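\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quartic fields without an isolated Euclidean minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the $abc$ conjecture, we show that there are infinitely many imaginary biquadratic fields whose Euclidean minimum is not isolated in the inhomogeneous spectrum. For orders in such fields the result is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Minkowski says that every translate of a planar lattice of covolume one contains a point $(x,y)$ with $|xy|\leq 1/4$. For arithmetic lattices the best constant is tied to the Euclidean algorithm. Given an order $\OO$ in a number field $K$, put
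$$m(\xi)=\inf_{\gamma\in\OO}|N(\xi-\gamma)|\quad(\xi\in K\otimes\R),\qquad M(\OO)=\max_\xi m(\xi).$$
The values of $m$ form the \emph{inhomogeneous spectrum}, and $M(\OO_K)$ equals the Euclidean minimum of $K$ (see \cite{Ce}). We call $M(\OO)$ \emph{isolated} if it is not a limit of smaller values of $m$.

For $\mathbb Q$ and imaginary quadratic fields $m$ is continuous, so the minimum is not isolated. Units of infinite order change the picture: Davenport \cite{Da} found that the spectrum of $\mathbb Q(\sqrt5)$ begins with the isolated values $1/4$ and $1/5$. Barnes and Swinnerton-Dyer \cite{BS} conjectured that the first minimum is isolated for all real quadratic fields, and the same problem has been studied for all fields of positive unit rank (see \cite{Le,SW}). Cerri \cite{Ce} proved isolation for non-CM fields of unit rank at least two, and Shapira and Wang \cite{SW} for CM fields of unit rank at least three. The known failures concern other quantities, namely second minima \cite{Go} and weighted norms \cite{CL}.

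We show that, under a standard hypothesis, isolation of the first minimum can fail in unit rank one. The hypothesis is the following.
\begin{enumerate}
\item[(S)] A separable polynomial in $\Z[x]$ without a fixed square divisor $>1$ takes squarefree values at infinitely many positive integers.
\end{enumerate}
Granville \cite{Gr} proved that the $abc$ conjecture implies (S).

\begin{theorem}\label{thm}
{\rm a)} Infinitely many imaginary biquadratic fields contain an order $\OO$ for which $M(\OO)$ is not isolated.\\
{\rm b)} Under {\rm (S)}, there are infinitely many imaginary biquadratic fields $K$ for which $M(\OO_K)$ is not isolated.
\end{theorem}

We have not been able to remove the hypothesis from b). It is needed only to produce a single squarefree value, at a large argument, of one polynomial of degree $28$. The theorem does not decide the real quadratic case, and the points whose minima approach $M(\OO)$ do not lie in $K$.

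Our orders have the form $\Z[\ep]+\Lambda\sqrt{-d}$, where $\ep$ is a real quadratic unit and $\Lambda$ is an ideal. We need three extremal periodic orbits of $\ep$ that are joined in a chain. The parameter $d$ is chosen so that the second connection arrives tangentially to the surface $N=M(\OO)$. An orbit that follows both connections then misses the minimum by an arbitrarily small amount. The difficulty is that three orbits must have \emph{exactly} the same minimum, while the Galois action supplies only two. The missing coincidence comes from the identity $N(\ep+1)=-N(\ep-1)$, and most of the work goes into a continued fraction for $\Lambda$ that makes the resulting orbits extremal. Coding inhomogeneous minima by digits attached to a continued fraction goes back to \cite{BS} (see also \cite{Pi}), and prescribed symmetric periods were combined with a squarefree sieve by Friesen \cite{Fr}.

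\section{Generalities}

Let $T$ be a large odd integer, and put
$$D=T^2+4,\quad \ep=\tfrac12(T+\sqrt D),\quad \oo=\Z[\ep],\quad R=T\sqrt D=\ep^2-\ep^{-2},\quad x_\pm=\tfrac12(\ep\pm1).$$
Then $N\ep=-1$, $Nx_\pm=\pm T/4$ and $R\equiv1\pmod{2\oo}$. We embed $F=\mathbb Q(\sqrt D)$ in $\R^2$ by $x\mapsto(x,x')$, and we write $(x,x')$ also for a general point of $\R^2$. Orbits are taken under multiplication by $\ep$ modulo a lattice. A \emph{lift} of a class is any of its representatives. The function $m$ is upper semicontinuous and constant on orbits, so it does not decrease on passing to a point of the orbit closure.

\begin{lemma}\label{lemX}
There is an absolute constant $c_0>0$ with the following property. Let $0<c\leq T|\theta|\leq c_0$, with $T$ large in terms of $c$. Fix a sign and put
$$Q(x)=e^{-\theta}(x/x_\pm)^2+e^{\theta}(x'/x_\pm')^2,\qquad x^*=x_\pm(1+\sgn\theta/R).$$
Then $\ep^4x^*\equiv x^*\pmod\oo$, and the following hold.\\
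{\rm a)} All lifts of $x^*$ other than $x^*$ have $Q\geq Q(x^*)+cT^{-3}$.\\
{\rm b)} If all lifts of all $\ep^{4n}x$, $n\in\Z$, have $Q\geq Q(x^*)-T^{-4}$, then $x\equiv\pm x^*\pmod\oo$.
\end{lemma}

\begin{proof}
We have $(\ep^4-1)x^*=\ep^2x_\pm(R+\sgn\theta)\in\oo$. Divide all points by $x_\pm$. Put $w=x_\pm/x_\mp=1\pm2/T+O(T^{-2})$ and $[l,k]=l(1,1)+k(1/w,-w)$. The lattice $\oo/x_\pm$ consists of the $[l,k]$ with $l+k$ even, and
$$Q(x^*)=2\cosh\theta-4|\sinh\theta|/R+O(T^{-4}).$$

a) The lifts of $x^*$ are $[l,k]+\sgn\theta\,(1,-1)/R$ with $l+k$ odd. For $[-1,0]$ the value of $Q$ exceeds $Q(x^*)$ by $8|\sinh\theta|/R$. For $[0,\pm1]$ it is at least $2\cosh(\theta+2\log w)-5T^{-2}\geq2+10T^{-2}$. For the remaining lifts it is at least $9$.

b) The basis vectors $[1,\pm1]$ have $Q=4+O(1/T)$ and inner product $2\cosh\theta-2\cosh(\theta+2\log w)=O(T^{-2})$. The cells of the lattice are thus rectangles up to $O(T^{-2})$, so $\ep^{4n}x$ has a lift $(1+a_n,1+b_n)$ with $a_n,b_n=O(T^{-2})$. Applying the assumption to this lift and to $(-1+a_n,-1+b_n)$, we get
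\begin{equation}\label{ridge}
\ep^2|e^{-\theta}a_n+e^\theta b_n|\leq2|\theta|+O(T^{-2}).
\end{equation}
The point $(\ep^2a_n-\ep^{-2}a_{n+1},\ \ep^{-2}b_n-\ep^2b_{n+1})$ lies in $\oo/x_\pm-R$. It therefore equals $[l_n,k_n]$ with $s_n=l_n+k_n$ odd, and $l_n,k_n$ are absolutely bounded. The left side of \eqref{ridge} is
$$|e^{-\theta}(l_n+k_n/w)-e^\theta(l_{n-1}-k_{n-1}w)|+O(T^{-4}).$$
Hence $s_n=l_{n-1}-k_{n-1}$ and $|T\theta s_n\pm(k_n-k_{n-1})|\leq T|\theta|+O(1/T)$. For small $c_0$ this makes $k_n$ constant and $|s_n|=1$. Since $s_n=s_{n-1}-2k_{n-1}$, we find that $k_n=0$ and that $s_n$ is constant. The only bounded solution is $(a_n,b_n)=s_0(1,-1)/R$.
\end{proof}

Let $\Lambda\subset F$ be a lattice with $\ep\Lambda=\Lambda=\Lambda'$, and put $f=\sqrt D/\operatorname{covol}\Lambda$. Then $fN$ is an integral form of discriminant $D$ on $\Lambda$. Write $m_\Lambda(v)$ for the infimum of $|N|$ on $v+\Lambda$. For $g\in\Lambda$ let
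$$g_1=g',\qquad g_2=g,\qquad v_i^\pm=(\ep\pm1)g_i/R.$$
These four points are fixed by $\ep^4$ modulo $\Lambda$ and have the same absolute norm $M_0$.

Let $u,v$ be two of them, up to sign. For $b\in\ep^ru-v+\Lambda$ put $\rho^-=-\ep^{-r}b/u$ and $\rho^+=b'/v'$. The points
\begin{equation}\label{principal}
\bigl(u(1+\rho^-\ep^{-4k}),\,u'\bigr),\qquad\bigl(v,\,v'(1+\rho^+\ep^{-4k})\bigr)\qquad(k\geq0)
\end{equation}
lie in a single orbit modulo $\Lambda$. We call $b$ a \emph{link of length $r$ from $u$ to $v$} if $\rho^\pm>0$ and there is $M_2>M_0$ such that every lift of a point of this orbit either has $|N|\geq M_2$ or is a power of $\ep$ times a point \eqref{principal}.

\begin{prop}\label{crit}
Let $T$ be large in terms of $c>0$, and assume that
\begin{enumerate}
\item\label{c1} $fN(g)$ is coprime to $D$;
\item\label{c2} $g_2/g_1=e^\theta$ with $c\leq T\theta\leq c_0$;
\item\label{c3} for some $M_1<M_0$, the orbit closure of every $v$ with $m_\Lambda(v)\geq M_1$ contains one of the $v_i^\pm$ or its negative;
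\item\label{c4} there is a link $b_0$ of length $4$ from $-v_1^-$ to $v_1^+$, and a link $b$ of length $3$ from $v_1^+$ to $v_2^+$ with $1/2\leq\rho^-/\rho^+\leq2$.
\end{enumerate}
Then infinitely many fields $F(\sqrt{-d})$ contain an order $\OO=\oo+\Lambda\sqrt{-d}$ whose minimum is not isolated. These orders are maximal if
$$P(T)=\tfrac14T(T^2+4)(T^4+4T^2-1)$$
is squarefree.
\end{prop}

\begin{proof}
By \eqref{c1} the form $fN$ is primitive, so $\Lambda$ is invertible and $f\Lambda^2=\oo$. Put $\varpi=(R+1)/2\in\oo$, whose norm $-(T^4+4T^2-1)/4$ is odd. Let
$$d=fd_0,\qquad d_0=2T|N\varpi|\,d_1,$$
where $d_1$ is a prime that is large in terms of all the other data. Then $\OO$ is an order. If $P(T)$ is squarefree, then $\oo=\OO_F$, and $d_0$ is even, squarefree and coprime to $D$. Locally $\OO$ is generated over $\oo$ by the square root of a unit times $d_0$, so it is maximal.

Write points of $F(\sqrt{-d})\otimes\R=\C^2$ as $(\xi,\xi')$ with $\xi=x+v\sqrt{-d}$ and $\xi'=x'+v'\sqrt{-d}$. The norm is $(x^2+dv^2)(x'^2+dv'^2)$. For $v=v_i^\pm$ it equals
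\begin{equation}\label{norm}
d^2M_0^2+d\gamma Q(x)+(xx')^2,\qquad\gamma=M_0T/4,
\end{equation}
where $Q$ is the form of Lemma \ref{lemX} with parameter $(-1)^i\theta$. Put
$$x_1^\pm=-x_\pm(1-1/R),\qquad x_2^\pm=x_\pm(1+1/R),\qquad\xi_i^\pm=x_i^\pm+v_i^\pm\sqrt{-d}.$$
Note that $x_1^\pm\equiv x_2^\pm\pmod\oo$. The four points $\xi_i^\pm$ have the same norm $M$.

\emph{Step 1: $M(\OO)=M$.} Suppose that $m(x+v\sqrt{-d})\geq M$. A lift of $v$ with $|N|<M_1$ could be moved into a fixed compact set by a power of $\ep$, and would give a norm at most $d^2M_1^2+O(d)<M$. So $m_\Lambda(v)\geq M_1$. By \eqref{c3} and semicontinuity we may assume $v=v_i^\pm$. Now \eqref{norm} and Lemma \ref{lemX}b) give $x\equiv\pm x_i^\pm$, whence $m\leq M$. Conversely, letting $k\to\infty$ in \eqref{principal} shows that the lifts of $v_1^\pm$ and $v_2^+$ with $|N|<M_2$ are their multiples by powers of $\ep^4$. Hence Lemma \ref{lemX}a) gives $m(\xi_1^\pm)=m(\xi_2^+)=M$.

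\emph{Step 2: the first link.} Fix $a_0\in-\ep^4x_1^--x_1^++\oo$ independently of $d$, and put $\beta_0=a_0+b_0\sqrt{-d}$. We claim that $m=M$ at the point $(\xi_1^+,(\xi_1^+)'+\beta_0')$. Only lifts with $v$-part \eqref{principal} and bounded $x$-part matter. Compare such a lift with the corresponding lift of $-\xi_1^-$ or $\xi_1^+$. The term $d^2(vv')^2$ is larger by $\gg d^2\ep^{-4k}$, and the other terms change by $O(d\ep^{-4k})$. This proves the claim.

\emph{Step 3: the second link.} From now on we drop the superscript $+$. Put
$$a=-db\,v_2/x_2=2Td_1\varpi'fgb,\qquad\beta=a+b\sqrt{-d}.$$
Then $\beta'$ is perpendicular to $\xi_2'$ in $\C$. We need $a\equiv\ep^3x_1-x_2\pmod\oo$. Since $x_2=(\ep+1)\varpi/R$, this reads
$$2Td_1\varpi'(\ep+1)\,fg(\ep^3g'-g)\equiv(\ep^3-1)(\ep+1)\varpi\pmod{T\sqrt D}.$$
Both sides are divisible by $T$, because $\ep^2-1=T\ep$. In $\oo/\sqrt D\oo=\Z/D\Z$ we have $\ep^2=-1$ and $\varpi=\varpi'=1/2$, and
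$$fg(\ep^3g'-g)\cdot fg(\ep^3g'+g)=-2(fgg')^2$$
is a unit by \eqref{c1}. So the congruence holds for $d_1$ in a primitive residue class modulo $D$.

Consider the orbit of $(\xi_2,\xi_2'+\beta')$. The $x$-parts that belong to the points \eqref{principal} are congruent to
\begin{equation}\label{xparts}
\bigl(x_1(1+s_k^-),\,x_1'\bigr),\qquad\bigl(x_2,\,x_2'(1-s_k^+)\bigr),
\end{equation}
where $s_k^\pm=(1+O(1/T))\,d\rho^\pm\ep^{-4k}M_0^2/\gamma>0$. Here we used $x_1x_2<0<v_1v_2$. By the prime number theorem in progressions, there are infinitely many admissible $d_1$ for which some $s_k^+$ lies in $[10,20]$. Each $s_k^\pm$ is then at least $4$ or at most $50T^{-4}$.

In the first case the term $d^2(vv')^2$ alone is at least $d^2M_0^2+7d\gamma>M$. In the second case the lifts \eqref{xparts} give a norm $\geq M$: on the left both $|x|$ and $|v|$ have grown, and on the right $\beta'\perp\xi_2'$. All other lifts still have $Q\geq Q(x^*)+cT^{-3}/2$ by Lemma \ref{lemX}a). Thus $m=M$ on this orbit as well.

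\emph{Step 4: joining the links.} Let
$$\Xi_n=\bigl(\xi_2,\ \xi_2'+\beta'-\ep^{-3-4n}\beta_0'\bigr).$$
Then $\ep^{-3-4n}\Xi_n\equiv(\xi_1-\ep^{-3-4n}\beta,\ \xi_1'+\beta_0')$. So the orbit of $\Xi_n$ stays within $O(\ep^{-2n})$ of the union of the orbits in Steps 2 and 3. Every lift of norm at most $M$ can be moved into a fixed compact set, and therefore $m(\Xi_n)\to M$.

On the other hand, $\Re(\beta_0'\overline{\xi_2'})=a_0'x_2'+db_0'v_2'>0$ for large $d$. The point $\ep^{4k}\Xi_n$ has a lift with first coordinate $\xi_2$, whose second coordinate has squared modulus
$$|\xi_2'|^2-2\ep^{-4k-3-4n}\Re(\beta_0'\overline{\xi_2'})+O(\ep^{-8k}).$$
Taking $k$ large in terms of $n$, we see that $m(\Xi_n)<M$.
\end{proof}

\section{Continued fractions and inhomogeneous minima}

Let $(a_j)_{j\in\Z}$ be a periodic sequence of integers, possibly negative. We always assume that $|a_j|\geq10$ and $\max(|a_j|,|a_{j+1}|)\geq1000$. Put $\alpha_j=[a_j;a_{j+1},\dots]$ and $\beta_j=[0;a_{j-1},a_{j-2},\dots]$. The real solutions of
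\begin{equation}\label{rec}
P_{j+1}=a_jP_j+P_{j-1}
\end{equation}
form a plane, and the integral solutions form a lattice $\Lambda$. The quantity
$$\NN(P)=\frac{|P_j+P_{j-1}/\alpha_j|\,|P_{j-1}-\beta_jP_j|}{1+\beta_j/\alpha_j}=\frac{|P_{j+1}+P_j/\alpha_{j+1}|\,|P_{j-1}-\beta_jP_j|}{|\alpha_j+\beta_j|}$$
does not depend on $j$. A class modulo $\Lambda$ is a solution $p=(p_j)$ of \eqref{rec} in $\R/\Z$. Let $m(p)$ be the infimum of $\NN$ over its lifts. Write $p_j\equiv(1+\eta_j)/2$ with $|\eta_j|\leq1$. The \emph{digits}
$$t_j=a_j\eta_j+\eta_{j-1}-\eta_{j+1}$$
are integers with $t_j\equiv a_j\pmod2$. Conversely, any bounded sequence of such integers determines a unique bounded $\eta$, and hence a class. The four lifts with $2P_{j-1}=\eta_{j-1}\pm1$ and $2P_j=\eta_j\pm1$ are the \emph{corners} at $j$. Reversing the order of the indices and alternating the signs of $\eta_j$ and $t_j$ preserves all these notions.

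\begin{lemma}\label{corner}
If $m(p)\geq0.224$, then all $|\eta_j|\leq0.22$. If all $|\eta_j|\leq0.22$, then every lift that is not a corner has $\NN\geq0.23$.
\end{lemma}

\begin{proof}
A lift with $|P_j|\leq0.39$ and $|P_{j-1}|\leq0.5$ has $\NN<0.221$ by the first formula. This proves the first claim.

For the second claim, all $|P_j|\geq0.39$, and $|P_j|\geq|P_{j-1}|$ implies $|P_{j+1}|\geq9|P_j|$, and likewise backwards. So $|P_j|$ attains its minimum at some $j$. The larger of $|P_{j\pm1}|$ is at least $|a_jP_j|/2$. Unless $P$ is a corner, the smaller one is at least $1.39$. The second formula gives $\NN\geq0.49\cdot0.39\cdot0.89\cdot1.39>0.23$.
\end{proof}

The basic piece of the construction is a word $(H,10,H')$, which we call a \emph{coupling}. At the level $9/40$ it imposes a linear inequality on its two neighbours.

\begin{lemma}\label{coupling}
Fix $0<\vartheta\leq10^{-3}$ and $|\lambda|\leq10^{-3}$, and put $\rho=9+10(\vartheta-\lambda)$. Let $(a_1,a_2,a_3)=(H,10,H')$ and $a_0,a_4\geq1000$, where $H,H'$ are even, $H'\to\infty$ and $H/H'\to-9\rho$. Let $\mu=\frac9{40}(1+\lambda/H+o(1/H))$.\\
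{\rm a)} If $m(p)\geq\mu$, then $t_1=t_2=t_3=0$ and $|\eta_0-\rho\eta_4|\leq\vartheta+o(1)$.\\
{\rm b)} If $t_1=t_2=t_3=0$, then $\eta_1,\eta_2,\eta_3=O(1/H)$. If in addition $|\eta_0|,|\eta_4|\leq0.08$ and $|\eta_0-\rho\eta_4|\leq\vartheta-c$ for a fixed $c>0$, then the corners at $j=1,\dots,4$ have $\NN-\mu\gg1/|H|$.
\end{lemma}

\begin{proof}
Put $w=\eta_2+\eta_1/10$. Two corners at $j=2$ have $4\NN=(0.9\pm w)(1\mp\eta_1)+o(1)$. If both are at least $4\mu$, multiplying them gives $\eta_1,\eta_2=o(1)$. In the same way $\eta_3=o(1)$, and so $t_2=0$.

Given $t_2=0$, the two smaller corners at $j=2$ and at $j=3$ have
\begin{align*}
\tfrac{40}9\NN&=1+\frac9{10H}+\frac1{90H'}\pm\Bigl(\eta_1-\frac{\eta_3}9\Bigr)+O(H^{-2}+\eta_1^2+\eta_3^2),\\
\tfrac{40}9\NN&=1+\frac9{10H'}+\frac1{90H}\pm\Bigl(\eta_3-\frac{\eta_1}9\Bigr)+O(H^{-2}+\eta_1^2+\eta_3^2),
\end{align*}
respectively. If all four are at least $\mu$, then $\eta_1,\eta_3=O(1/H)$. We have $H\eta_1=t_1-\eta_0+o(1)$ and $H'\eta_3=t_3+\eta_4+o(1)$, so the first pair of inequalities becomes
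$$|\eta_0-t_1-\rho(t_3+\eta_4)|\leq\rho/10-0.9+\lambda+o(1)=\vartheta+o(1).$$
Together with the second pair this gives $|t_3+\eta_4|<1$. As $t_3$ is even, it vanishes. The corners at $j=4$ show that $|\eta_4|\leq0.11$, so $|t_1|<2$ and $t_1=0$. This proves a).

The same formulas prove b) at $j=2,3$. At $j=1,4$ we have $4\NN\geq0.91$.
\end{proof}

We use couplings to build a word that admits only a prescribed finite set of digit sequences. Let $\Gamma=\Z^6$ have the coordinates $(x,y_1,y_2,z,e_1,e_2)$, and define
$$\sigma(x,y_1,y_2,z,e_1,e_2)=(z,-y_2,-y_1,x,e_2,e_1),\qquad h=x+z+e_1+e_2.$$
Let $\Sigma\subset\Gamma$ be the set of \emph{states}, given by
\begin{equation}\label{states}
|x|+|z|+|e_1|+|e_2|=1,\qquad|y_1|+|y_2|+|e_1|+|e_2|\leq1.
\end{equation}

\begin{lemma}\label{word}
Let $\phi:\Gamma\to\R$ be linear with $|\phi|\leq0.01$ on $\Sigma$, and let $0<\delta_1\leq0.01$. There are a palindrome $W=(a_5,\dots,a_{\ell-4})$ with $a_5\geq1000$ and linear maps $t_j:\Gamma\to\Z$ with the following properties.\\
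{\rm a)} We have $\ell\equiv1\pmod4$. The middle entry of $W$ is $\equiv1\pmod{10}$, and all others are divisible by $10$. Moreover $t_j\equiv a_jh\pmod2$ and $t_j(\sigma X)=(-1)^{j-1}t_{\ell+1-j}(X)$.\\
{\rm b)} Suppose that $a_4,a_{\ell-3}\to\infty$ and $\eta_4,\eta_{\ell-3}=o(1)$. If $m(p)\geq9/40-o(1)$, then the digits along $W$ are $t_j(X)$ for some $X\in\Sigma$. Conversely, for these digits the corners inside $W$ exceed $9/40$ by a fixed amount, $|\eta_j|\leq0.08$ along $W$, and
$$|\eta_{\ell-4}-\phi(X)|\leq\delta_1,\qquad|\eta_5-\phi(\sigma X)|\leq\delta_1.$$
\end{lemma}

\begin{proof}
Choose $L_0\in10\Z$ positive and a linear $\psi:\Gamma\to\Z$ with $|2\psi/L_0-\phi|\leq\delta_1/2$ on $\Sigma$. Let $L=9^nL_0$ with $n$ large. We start from the block $(L,\dots,L,L+1,L,\dots,L)$ of length $17$. From its middle to its right end we assign the digits
$$h,\ 0,\ 2x,\ 2y_1,\ 2y_2,\ 2z,\ 2e_1,\ 2e_2,\ 2\psi.$$
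On the right we then append couplings (with $\lambda=0$) and single large entries in alternation. The left half of $W$ and its digits are defined by the symmetry in a). All appended entries will be divisible by $10$, and the entries $H,H'$ of the couplings are chosen last and very large.

By Lemma \ref{coupling}, the digits on the couplings vanish and the pieces between them decouple. Up to arbitrarily small errors, $\eta=t/a$ at a single entry $a$, and on the central block $\eta$ is the solution with zero boundary values. Let $q\equiv1\pmod{10}$ be the continuant of that block. Its $\eta_j$ lie in $q^{-1}\Z$, so there are finitely many possibilities for them. Let $\omega$ be the last of these $\eta_j$. The recurrence gives $\eta_j\equiv c_j\omega\pmod1$ for certain integers $c_j$.

Given integers $n_j$ and $0<\tau\leq0.1$, we append a \emph{test} as follows. Put $a^*=1000q$, and let $k\equiv\sum n_jc_j\pmod q$ be a multiple of $5$ that is large in terms of $a^*$. First append a coupling with $\vartheta=\tau/k$ and the entry $18k$. The even digit $t$ at this entry is subject to
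$$\Bigl|k\omega-\frac t2\Bigl(1+\frac{10\tau}{9k}\Bigr)\Bigr|\leq\tau.$$
This is impossible if $\|\sum n_j\eta_j\|>\tau(1+2|\omega|)$. If $|\sum n_j\eta_j|<\tau(1-2|\omega|)$, it holds strictly for exactly one $t$, namely $t=2(k\omega-\sum n_j\eta_j)$. Next append a reversed coupling with $\vartheta=1/(10a^*)$ and the entry $a^*$. Its inequality holds strictly for the digit $a^*\omega$ and fails for all others. Thus the last $\eta$ is $\omega$ again, and both new digits are even linear functions of the central digits.

We first test each single $\eta_j$ with $\tau=C/L$, where $C$ is large in terms of $\psi$. All states pass. Whatever passes has $\eta_j=O(1/L)$ and hence $L\eta_j=t_j+O(1/L)$. Among the integer vectors of the correct parities, the central digit vectors of the states are cut out by finitely many inequalities $|\sum n_jt_j|\leq n_0$ with integral coefficients independent of $L$. Indeed, these express the linear relations and \eqref{states}, with $\leq$ in place of $=$ because the middle digit is odd. For each inequality we append a test with $\tau=(n_0+\frac12)/L$. For large $n$ exactly the states pass all tests. Since $\sigma\Sigma=\Sigma$, they also pass the mirrored tests on the left.

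Finally we append $n$ times a reversed coupling with $\vartheta=1/(10a^*)$ and the entry $a^*$. Each time exactly one digit is possible, it satisfies the inequality strictly, and the last $\eta$ is multiplied by $9$. At the end this value is $9^n\omega=2\psi(X)/L_0+O(9^{-n})$. The corners in the central block are close to $1/4$, and Lemma \ref{coupling}b) covers the others.
\end{proof}

\section{An ideal with four extremal orbits}\label{sec4}

On the subspace $e_1=e_2=0$ of $\Gamma\otimes\R$ we use the coordinates $(x,y,z,w)$ with $y=y_1+y_2$ and $w=y_2-y_1$. For real $\tau$ put
$$A=(1,0,0,0),\quad B_\tau^\pm=(\pm1,1,0,\tau),\quad C_\tau^\pm=(0,\pm1,1,\pm\tau),\quad Z=(0,0,1,0).$$
Then $\sigma A=Z$ and $\sigma B_\tau^\pm=\pm C_{-\tau}^\mp$. Up to sign, $\Sigma$ consists of these vectors with $\tau=\pm1$, the state $E$ with $e_1=1$, and $\sigma E$.

Let $\nu=1-3/\sqrt{10}=0.051\ldots$, and fix a small $\delta>0$ such that $\nu(1-3\delta)$ is rational. Define
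$$U=x-\frac y4-\frac z2-\delta w,\qquad V=-\frac x4+\frac y2-\delta(x+y+w).$$
Call $(U(X),V(\sigma X))$ the \emph{left data} and $(V(X),U(\sigma X))$ the \emph{right data} of $X$. We extend $U$ and $V$ linearly to $\Gamma$ by giving $E$ the left data of $B_{-1/2}^+$ and the right data of $C_{1/2}^+$. Then $\sigma E$ has the left data of $-B_{-1/2}^-$ and the right data of $C_{1/2}^-$. Put
$$S=U\circ\sigma,\qquad J(X,Y)=U(Y)-V(X),\qquad J^*(X,Y)=J(-\sigma Y,\sigma X)=S(X)+V(\sigma Y).$$
The \emph{level} of $B_\tau^\pm$, of $C_\tau^\pm$ and of their negatives is $\pm1+\delta'\tau$, where $\delta'=\delta\nu/(1-\nu)$. The states $\pm E$ and $\pm\sigma E$ inherit a left level and a larger right level from their data.

Next take a solution of $\kappa^2+1=10k^2$ in positive integers that is large in terms of $\delta$. Both $\kappa$ and $k$ are odd. Choose a linear $\chi:\Gamma\to2\Z$ with $\chi=\kappa\nu S+O(1)$ on $\Sigma$ and $\chi(Z)=\kappa-3k$. Put
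$$\vartheta=\frac{1-\nu(1-3\delta)}\kappa,\qquad\lambda=\frac2{3k}-\frac{2\kappa}{\kappa^2+1},\qquad\rho=9+10(\vartheta-\lambda)\in\mathbb Q.$$
Let $W$ be the word of Lemma \ref{word} for $\phi=(\chi+\nu V)/(\kappa\rho)$ and $\delta_1=\kappa^{-2}$. Our period is
\begin{equation}\label{period}
(a_1,\dots,a_\ell)=(\kappa,H,10,H',W,H',10,H,\kappa),
\end{equation}
where $H,H'$ are even, $H'\to\infty$ and $H/H'\to-9\rho$. Everything else stays fixed.

To a sequence of states $(X_n)$ we attach digits as follows. On the copy of $W$ in $n\ell<j\leq(n+1)\ell$ they are those of $X_n$. On the couplings in \eqref{period} they vanish. Finally,
\begin{equation}\label{digits}
t_{n\ell}=\chi(X)-\sgn J(X,Y),\qquad t_{n\ell+1}=\chi(\sigma Y)+\sgn J^*(X,Y),
\end{equation}
where $(X,Y)=(X_{n-1},X_n)$. The following pairs with $\tau=\pm1$, and their negatives, are called \emph{regular}:
$$(Z,\pm A),\quad(A,B_\tau^\pm),\quad(B_\tau^\pm,C_\tau^\pm),\quad(C_\tau^\pm,\pm Z),\quad(A,E),\quad(E,Z).$$
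We write $\mathsf B_\tau^\pm$ for the block $(A,B_\tau^\pm,C_\tau^\pm,\pm Z)$. If $X_{n-1}=\pm Z$ and $X_n=\pm A$, the corner with $|P_{n\ell}|,|P_{n\ell+1}|<1/2$ is called \emph{principal}.

\begin{lemma}\label{trans}
Let $\mu=\frac9{40}(1+\lambda/H+O(H^{-2}))$.\\
{\rm a)} If $m(p)\geq\mu$, then the digits of $p$ come from a sequence of states. This sequence is a concatenation of blocks that lead from $\pm A$ through one or more other states to $\pm Z$. Inside a block the level never decreases, and it is constant only for the $\mathsf B_\tau^\pm$ and their negatives.\\
{\rm b)} Every principal corner has $\NN=\mu+O(H^{-2})$.\\
{\rm c)} If all consecutive pairs of a sequence are regular, then all lifts other than the principal corners have $\NN-\mu\gg1/|H|$.
\end{lemma}

\begin{proof}
a) Lemmas \ref{coupling} and \ref{word} provide the states. For $(X,Y)=(X_{-1},X_0)$ they also show that
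\begin{equation}\label{locks}
|\kappa\eta_0-\chi(X)-\nu V(X)|,\ \ |\kappa\eta_1-\chi(\sigma Y)-\nu V(\sigma Y)|\ \leq\ \kappa\vartheta+O(1/\kappa).
\end{equation}
In particular $\eta_0=\nu S(X)+O(1/\kappa)$ and $\eta_1=\nu U(Y)+O(1/\kappa)$. Since $\kappa\eta_0=t_0+\eta_1+o(1)$ and $\kappa\eta_1=t_1-\eta_0+o(1)$, the left sides of \eqref{locks} equal
$$|t_0-\chi(X)+\nu J|\quad\text{and}\quad|t_1-\chi(\sigma Y)-\nu J^*|$$
up to $O(1/\kappa)$. The integers $t_0-\chi(X)$ and $t_1-\chi(\sigma Y)$ are odd. This gives \eqref{digits} and
\begin{equation}\label{J}
|J|,\ |J^*|\geq1-3\delta-O(1/\kappa).
\end{equation}
The corners at $j=1$ give in addition
\begin{equation}\label{hole}
(1-\nu|S(X)|)(1-\nu|U(Y)|)\geq(1-\nu)^2-O(1/\kappa).
\end{equation}
The table lists four times the data at $\delta=0$, together with all $Y$ for which $|J|,|J^*|\geq1$ at $\delta=0$. The states $E$ and $\sigma E$ are included through their data.
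$$\begin{array}{c|c|c|l}
X&\text{left data}&\text{right data}&Y\\\hline
A&(4,0)&(-1,-2)&B^+,\ B^-\\
B^+&(3,-2)&(1,-1)&C^+\\
B^-&(-5,-2)&(3,3)&C^-,\ -B^+\\
C^+&(-3,-3)&(2,5)&Z,\ [-A],\ [-B^+]\\
C^-&(-1,1)&(-2,3)&-Z,\ -C^+,\ [-B^-]\\
Z&(-2,-1)&(0,4)&\pm A,\ [-B^-]
\end{array}$$
For the entries in brackets, one of $|S(X)|,|U(Y)|$ is $5/4$ and the other is at least $3/4$. These violate \eqref{hole} when $\delta$ is small. Keeping $\delta$, we compute
\begin{gather*}
|J(Z,\pm A)|=1,\qquad|J(A,B_\tau^\pm)|=1\pm\delta(1-\tau),\qquad|J(C_\tau^\pm,\pm Z)|=1-\delta(1+\tau),\\
|J(B_\tau^+,C_{\tau'}^+)|=|J^*(B_\tau^-,C_{\tau'}^-)|=1-\delta(2+\tau-\tau'),\qquad|J(B_\tau^-,C_{\tau'}^-)|=1-\delta(\tau+\tau').
\end{gather*}
So \eqref{J} excludes the pairs $(B_1^\pm,C_{-1}^\pm)$, and a) follows from the table.

b) Let $(X_{-1},X_0)=(Z,sA)$ with $s=\pm1$, so that $2P_0=\eta_0-1$ and $2P_1=\eta_1-s$. By \eqref{digits} we have $2P_2=\eta_2-3ks$ and $2P_{-1}=\eta_{-1}+3k$. Moreover $\eta_2=-\eta_1/H+O(H^{-2})$ and $\eta_{-1}=\eta_0/H+O(H^{-2})$. Hence
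$$\NN=\frac{|P_2+P_1/\alpha_2|\,|P_{-1}-\beta_0P_0|}{(\kappa+1/\alpha_2)(\kappa+\beta_0)+1}=\frac{(3k+1/H)^2}{4(\kappa^2+1+2\kappa/H)}+O(H^{-2})=\mu+O(H^{-2}).$$

c) By the formulas above and their images under $\sigma$, regular pairs have $|J|,|J^*|\geq1-2\delta$. So the left sides of \eqref{locks} are at most $\kappa\vartheta-\nu\delta+O(1/\kappa)$, and Lemmas \ref{coupling}b) and \ref{word}b) apply. For regular pairs other than $\pm(Z,\pm A)$ we have $|S(X)|+|U(Y)|\leq7/4+O(\delta)$. Thus all non-principal corners at $j=n\ell+1$ have $4\NN>0.905$. Lemma \ref{corner} covers the remaining lifts.
\end{proof}

Put $\mathsf M(a)=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. The shift by $\ell$ acts on $(P_1,P_0)$ by the symmetric matrix $\mathsf M=\mathsf M(a_\ell)\cdots\mathsf M(a_1)$ of determinant $-1$. The matrix $\mathsf M_W$ of the word $W$ is $\equiv\mathsf M(1)\pmod{10}$, so $\mathsf M\equiv\mathsf M(1)\pmod2$ and the trace $T$ is odd. The large eigenvalue $\ep=\alpha_1\cdots\alpha_\ell\asymp H^4$ is positive, because the negative entries come in pairs. We identify $\Lambda$ with a lattice in $F$ so that the shift is multiplication by $\ep$. Then $\NN$ is a constant multiple of $|N|$, and the first coordinate is a constant multiple of $P_1+P_0/\alpha_1$.

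\begin{prop}\label{ideal}
After scaling by an element of $F^\times$ we have $\Lambda'=\Lambda$. For large $H'$ there is $g\in\Lambda$ that satisfies conditions \eqref{c2}, \eqref{c3} and \eqref{c4} of Proposition \ref{crit} with $c=\delta'$.
\end{prop}

\begin{proof}
Take a sequence of states as in Lemma \ref{trans}. For $n\ell<j\leq(n+1)\ell$ put $h_j=h(X_n)=\pm1$ and
$$\widetilde P_j=\tfrac12(\eta_j-h_j),\qquad d_j=a_j\widetilde P_j+\widetilde P_{j-1}-\widetilde P_{j+1}\in\Z.$$
Let $(u_n,u_n')$ be the lift of $\ep^np$ with initial values $\widetilde P_{n\ell},\widetilde P_{n\ell+1}$. Between two blocks this is the principal corner. We have
$$u_{n+1}=\ep u_n-\Delta_n,\qquad u_{n+1}'=\ep'u_n'-\Delta_n',$$
where $\Delta_n\in\Lambda$ is a fixed linear function of the $d_j$ in the $n$th period.

A regular pair that does not involve $E$ satisfies $h(Y)-\sgn J=2y(X)$ and $\sgn J^*-h(X)=-2y(Y)$. If $X=X_0$ lies between two such pairs, then
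$$2d_1=\chi(\sigma X)-2y(X)-(\kappa-1)h(X),\qquad2d_\ell=\chi(X)+2y(X)-(\kappa+1)h(X).$$
The other $d_j$ are clearly linear in $X$. So $\Delta_n=\Delta(X_n)$ for a linear map $\Delta:\Gamma\to\Lambda$. The first identity also holds for $(A,E)$ and $(A,-\sigma E)$, so $\Delta_n=\Delta(A)$ whenever $X_n=A$.

For $i=1,2$ let $\tau=(-1)^i$ and
$$G_i=\ep^2\Delta(A)+\ep\Delta(0,1,0,\tau)+\Delta(Z).$$
Across the block $\mathsf B_\tau^\pm$ we get
\begin{equation}\label{block}
u_4=\ep^4u_0-(\ep\pm1)G_i,
\end{equation}
together with the conjugate equation. The periodic repetition of this block therefore has the principal corner $v_i^\pm=(\ep\pm1)G_i/(\ep^4-1)$.

The reflection $P_j\mapsto(-1)^{j-1}P_{1-j}$ preserves $\Lambda$, exchanges the coordinate axes and has square $-1$. Hence it is of the form $v\mapsto\gamma v'$ with $N\gamma=-1$. It sends $(X_n)$ to $((-1)^n\sigma X_{-1-n})$, and so it sends $v_1^+$ to $\pm v_2^-$. By Hilbert's Theorem 90 we can scale $\Lambda$ so that $\gamma=\pm\ep$ and $v_2^-=-\ep(v_1^+)'$. Then $\Lambda'=\Lambda$ and $G_2=\ep^4G_1'$. With $g=\ep^{-2}G_2$ the points $v_i^\pm$ are those of Section 2.

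Consider a principal corner $(u_0,u_0')$ with $X_0=A$. Let $l_+$ be the left level of $X_1$ and $l_-$ the right level of $X_{-2}$. Then $u_0=\Delta(A)/(\ep-u_1/u_0)$, and
$$\frac{u_1}{u_0}=\frac{h(X_1)-\nu U(X_1)}{1-\nu}+O(1/\kappa)=l_++\frac\nu{4(1-\nu)}+O(1/\kappa).$$
The reflection changes the sign of the levels. So there are $C_+,C_->0$, independent of the sequence, such that
\begin{equation}\label{levels}
|u_0|=C_+\Bigl(1+\frac{l_++O(1/\kappa)}\ep\Bigr),\qquad|u_0'|=C_-\Bigl(1-\frac{l_-+O(1/\kappa)}\ep\Bigr).
\end{equation}
Since $g_2/g_1=v_2^+/v_1^+$, this gives $\delta'\leq T\theta\leq3\delta'$, which is \eqref{c2} for small $\delta$.

Let $M_1=M_0(1-\ep^{-4})$ and $m_\Lambda(v)\geq M_1$. By Lemma \ref{trans}b), part a) of that lemma applies. By \eqref{levels} the level cannot decrease between two blocks either, so it is eventually constant. Passing to the orbit closure, we may assume that the sequence consists of blocks $s_n\mathsf B_\tau^\pm$ with one fixed $\mathsf B_\tau^\pm$ and signs $s_n$. By \eqref{block},
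$$|u_0u_0'|=M_0(1-\ep^{-4})^2\,\Bigl|\sum_{n\geq0}s_n\ep^{-4n}\Bigr|\,\Bigl|\sum_{n\geq0}s_{-1-n}\ep^{-4n}\Bigr|.$$
This is less than $M_1$ if $s_0\neq s_1$. Hence all $s_n$ agree, which proves \eqref{c3}.

Finally, consider the two sequences of regular pairs
$$\dots,-\mathsf B_{-1}^-,-\mathsf B_{-1}^-,-\mathsf B_1^-,\mathsf B_{-1}^+,\mathsf B_{-1}^+,\dots\qquad\text{and}\qquad\dots,\mathsf B_{-1}^+,\mathsf B_{-1}^+,(A,E,Z),\mathsf B_1^+,\mathsf B_1^+,\dots$$
By \eqref{block} their principal corners have the form \eqref{principal}, with $(u,v,r)=(-v_1^-,v_1^+,4)$ and $(v_1^+,v_2^+,3)$, respectively. By \eqref{levels}, up to $O(1/\kappa)$ the pair $(\ep\rho^-,\ep\rho^+)$ is $(2\delta',2-2\delta')$ for the first sequence and $(\delta'/2,\delta'/2)$ for the second. Together with Lemma \ref{trans}c) this proves \eqref{c4}.
\end{proof}

\section{Squarefree values and coprimality}

It remains to choose $H$ and $H'$. Write $G=G_2$ in the coordinates $(P_1,P_0)$. Then $T$ and $\Phi=\det(G,\mathsf MG)=\pm fN(g)$ are polynomials in $H,H'$ with coefficients in $\Z[1/2]$. With $q=\kappa^2+1$ we have
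\begin{equation}\label{trace}
T=p_1(qH^2+2\kappa H+1)+2p_2(qH+\kappa)+qp_3,
\end{equation}
where $\left(\begin{smallmatrix}p_1&p_2\\p_2&p_3\end{smallmatrix}\right)=\mathsf M(10)\mathsf M(H')\mathsf M_W\mathsf M(H')\mathsf M(10)$. Here $p_1$ is the value of the unimodular quadratic form $\mathsf M_W$ at $(10H'+1,10)$.

\begin{lemma}\label{poly}
{\rm a)} For every $\tau\in\C$ the polynomial $T-\tau$ is squarefree in $\C[H,H']$.\\
{\rm b)} The polynomials $\Phi$ and $D=T^2+4$ are coprime.\\
{\rm c)} For every odd prime $p$ there are integers $H,H'$ with $p\nmid D$ and $p^2\nmid4P(T)$.
\end{lemma}

\begin{proof}
a) The polynomial $T$ has degree $2$ in each variable. The coefficient $qp_1$ of $H^2$ is a quadratic in $H'$ with distinct roots. In the same way, the coefficient of $H'^2$ is a quadratic in $H$ with distinct roots. So a repeated factor that involves $H'$ has a constant leading coefficient in $H'$. By degrees it is then free of $H$, and its square divides $p_1$, which is impossible. The same holds with $H$ and $H'$ exchanged.

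b) Let $\pi$ be the solution of \eqref{rec} with $(\pi_1,\pi_0)=(1,i)$. It satisfies $\pi_{1-j}=(-1)^{j-1}i\pi_j$. With $n=(\ell+1)/2$ we have
$$D=\zeta\overline\zeta,\qquad\zeta=(1,i)\,\mathsf M\,(1,i)^\top=\pi_n(a_n\pi_n+2\pi_{n-1}),$$
where the bar conjugates the coefficients. Each of the two factors of $\zeta$ has the form
$$\zeta_0=r\pi_5+r'\pi_4=(rH'+r')\pi_4+r\pi_3$$
with integers $r\neq0$ and $r'$. The linear polynomials $\pi_3,\pi_4\in\C[H]$ are coprime, and the root of $\pi_4$ is not real. So $\zeta_0$ is irreducible and does not divide $\overline\zeta$. As $\Phi$ is real, it suffices to show that $\zeta_0\nmid\Phi$.

At a generic point of the curve $\zeta_0=0$, the matrix $\mathsf M$ is not scalar and has a double eigenvalue $-\omega$ with $\omega=\pm i$. Its only eigenline is spanned by $\pi$. If $\Phi$ vanishes on the curve, then $\det((\ep+1)G,\pi)=0$ there. Take the digits of the periodic repetition of $\mathsf B_1^+$. By \eqref{block} and summation by parts, this determinant is, up to sign,
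$$\sum_{j=1}^{4\ell}(-1)^jd_j\pi_j=\frac12\sum_{j=1}^{4\ell}(-1)^jt_j\pi_j.$$
The terms with $h_j$ cancel, since $h_j$ and $\pi_j$ have period $4\ell$.

The $t_j$ do not depend on $H,H'$ and vanish on the couplings. Using $\pi_{j+\ell}=-\omega\pi_j$ and the symmetry of $\pi$, we can write the last sum as $\gamma_1+\gamma_4\pi_4+\gamma_5\pi_5$ with constant coefficients. It must be a constant multiple of $\zeta_0$, and so $\gamma_1=0$. On the other hand, \eqref{digits} gives
$$\gamma_1=\sum_{j=0}^3\omega^j(it_{j\ell}-t_{j\ell+1})=\kappa\nu(1+\omega)\bigl(i\omega S(Y)-U(Y)\bigr)+O(1),$$
where $Y=A-Z+\omega(0,1,0,1)$. Now $i\omega=\pm1$, while $S(Y)-U(Y)=-3+\omega/2$ and $S(Y)+U(Y)=-2\omega\delta$. Thus $\gamma_1\neq0$ for large $\kappa$, a contradiction.

c) Choose $H'$ with $p\nmid p_1$. For $p=5$ any $H'$ will do, and otherwise at most two residue classes are excluded. By \eqref{trace}, $T$ is then a non-constant polynomial in $H$ modulo $p$, of degree at most two. For $p=5$ it is linear, and we arrange $T\equiv2$, so that $5\nmid4P(T)$.

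For $p\neq5$ choose $H$ with $p\nmid D\cdot\partial T/\partial H$. This excludes at most one class if $p\equiv3\pmod4$, and at most five classes in general. The polynomial $4P$ is separable modulo $p$, so changing $H$ by a multiple of $p$ achieves $p^2\nmid4P(T)$.
\end{proof}

\begin{prop}\label{line}
There are arbitrarily large even $H,H'$ with $H/H'\to-9\rho$ for which condition \eqref{c1} of Proposition \ref{crit} holds. Under {\rm (S)} they can be chosen so that $P(T)$ is squarefree as well.
\end{prop}

\begin{proof}
Fix $r,r'\in4\Z$ with $r'>0$ and $r/r'=-9\rho$, and let $(H,H')=(H_0,H_0')+x(r,r')$. Then $T$ is a quartic in $x$ whose leading coefficient does not depend on $(H_0,H_0')$. Let $\mathcal P$ be the set of odd primes that are at most $28$ or divide this coefficient.

By Lemma \ref{poly}a) and b), outside a proper algebraic set of base points, $P(T)$ is separable and $\Phi,D$ are coprime as polynomials in $x$. Choose such a base point with even coordinates that also satisfies Lemma \ref{poly}c) for all $p\in\mathcal P$. Then $P(T)\in\Z[x]$ has degree $28$ and takes odd values. Modulo each odd prime outside $\mathcal P$ it has a non-root.

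Restrict $x$ to an arithmetic progression on which $p^2\mid x$ for $p\in\mathcal P$, and on which $p\nmid P(T)$ for the other odd primes dividing the resultant of $\Phi$ and $D$. Along this progression the values of $\Phi$ and $D$ are coprime, and $P(T)$ has no fixed square divisor. Hypothesis (S) now gives the last claim.
\end{proof}

Propositions \ref{ideal} and \ref{line} supply all the assumptions of Proposition \ref{crit}, and both parts of Theorem \ref{thm} follow.

\end{document}
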